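\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BL}{\mathbb L}
\newcommand{\CH}{\mathcal H}
\newcommand{\CO}{\mathcal O}
\newcommand{\CS}{\mathcal S}
\newcommand{\CT}{\mathcal T}
\newcommand{\Fo}{\mathfrak o}
\newcommand{\Fp}{\mathfrak p}
\newcommand{\Ba}{\mathbf a}
\newcommand{\Bn}{\mathbf n}
\newcommand{\Bw}{\mathbf w}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mat}{\mathrm{Mat}}
\newcommand{\Std}{\mathrm{Std}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ud}{\,\mathrm d}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
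\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[The fundamental lemma in rank one]{A Short Proof of the Fundamental Lemma for Rank One Spherical Varieties of Classical Types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The transfer operator of Y.~Sakellaridis compares the relative trace formula of a rank one spherical variety with a Kuznetsov formula. For the classical types, Z.~Li proved that it satisfies the fundamental lemma for the full spherical Hecke algebra. We give an elementary proof of this theorem. A single Gaussian integral, depending on a parameter $u$, matches the integrand of the Kuznetsov orbital integral. Integration in $u$ against a non-trivial character matches the orbital integrals, and integration against the trivial character matches the Hecke operators.
\end{abstract}

\maketitle
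\tableofcontents

\section{Introduction}

Since the work of H.~Jacquet, periods of automorphic forms have been studied by comparing two relative trace formulae. The conjectures of Y.~Sakellaridis and A.~Venkatesh \cite{SV17} suggest such a comparison whenever two spherical varieties have the same $L$-group. Locally, one needs a transfer of test measures and a fundamental lemma.

For a spherical variety of rank one, Sakellaridis \cite{Sak21} constructed the transfer from the Kuznetsov formula of $\PGL_2$ or $\SL_2$. He proved the fundamental lemma for the types $A_1$ and $D_2$ in \cite{Sak13a,Sak22}, and work of D.~Johnstone and R.~Krishna on the unit element is announced in \cite{Sak21}. Z.~Li \cite{Li25} proved the fundamental lemma for all classical types and all Hecke operators. Building on S.~Rallis \cite{Ral82} and W.~T.~Gan and X.~Wan \cite{GW21}, that proof uses the Weil representation of a different dual pair for each type. In type $B_n$ it also passes through the metaplectic group, an unfolding, and the fundamental lemma of Jacquet \cite{Jac87}.

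In this paper we prove Li's theorem by one argument for the four types. We write down Whittaker functions $W_m$, indexed by the orbits of the maximal compact subgroup on the variety, and we apply the transfer operator \emph{before} integrating over the unipotent variable $u$. The result is the Fourier transform of a Gaussian integral, so no Kloosterman sum has to be evaluated. Since the identity holds for each $u$, it can be integrated against any character of $u$. The non-trivial character shows that $W_m$ matches the $m$-th orbit. The trivial character shows that this matching respects Hecke operators. The only inputs are the Satake isomorphism, the Casselman--Shalika formula for $\PGL_2$ and $\SL_2$, and linear algebra, including Witt's theorem.

Several ideas come from earlier work. The use of the null cone to compare Hecke operators is due to Rallis \cite{Ral82}. Cutting out a quadric by a Gaussian integral is classical \cite[Chapter 8]{Igu00} and is also the starting point of \cite{GW21,Li25}; in type $D_n$ our proof is essentially theirs, with the Weil representation removed. The measure we use in type $B_n$ is modelled on the spherical vector of a minimal representation \cite{KP04,SW07}. No result of these works is assumed.

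\subsection{Transfer operators and fundamental lemmas}\label{ssec_statement}

Let $F$ be a non-Archimedean local field of characteristic zero, with ring of integers $\Fo$ and residue field $\kappa$ of odd order $q$. Let $\psi$ be an additive character of conductor $\Fo$. Let $X$ be one of the following varieties under a split group $G$, and put $K=G(\Fo)$. Here $n\geq1$ in the first two rows and $n\geq2$ in the last two.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|c|c|c|c|c|}
\hline
 & X & L_X & b & d & \rho & \gamma\\
\hline
A_n & \GL_n\backslash\PGL_{n+1} & L(\Std,\frac n2)^2 & 1 & n+1 & \frac n2 & \epsilon_1-\epsilon_{n+1}\\
B_n & \SO_{2n}\backslash\SO_{2n+1} & L(\Std,n-\frac12)L(\Std,\frac12) & n & 2n & n-\frac12 & \epsilon_1\\
C_n & \Sp_{2n-2}{\times}\Sp_2\backslash\Sp_{2n} & L(\Std,n-\frac12)L(\Std,n-\frac32) & 2 & 2n & n-\frac12 & \epsilon_1+\epsilon_2\\
D_n & \SO_{2n-1}\backslash\SO_{2n} & L(\Ad,n-1) & & n & n-1 & \epsilon_1\\
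\hline
\end{array}
\]
In the first three rows put $G_X=\PGL_2$, write $L_X=L(\Std,s_1)L(\Std,s_2)$ with $s_1\geq s_2$, and put $s_X=s_1+s_2$. Then $b=s_1-s_2+1$, $d=2s_1+1\geq 2b$ and $\rho=s_1$. In the last row put $G_X=\SL_2$, write $L_X=L(\Ad,s_0)$, and put $s_X=2s_0$. Then $d=s_0+1$ and $\rho=s_0$.

Let $\BF\phi(x)=\int_F\phi(y)\psi(xy)\ud y$ and $J_s\phi(y)=|y|^{-s}\phi(1/y)$. The transfer operator is
\begin{equation}\label{eq_T}
\CT(\phi\ud\xi)=
\begin{cases}
(\BF J_b\,\BF J_{s_2+1/2}\,\phi)\ud\xi & \text{if } G_X=\PGL_2,\\
(\BF J_{s_0}\phi)\ud\xi & \text{if } G_X=\SL_2.
\end{cases}
\end{equation}
Fourier transforms are taken in the sense of distributions. We use \eqref{eq_T} for every $\phi$ such that each $\BF$ is applied to a locally integrable function. The next theorem serves only to place the statements in context.

\begin{thm}[{\cite[Theorem 1.3.1]{Sak21}}]\label{thm_sak}
The invariant-theoretic quotient of $X\times X$ by $G$ is an affine line, and the quotient map has two critical values. Choose the coordinate $\xi$ so that they are $1,0$ if $G_X=\PGL_2$ and $2,-2$ if $G_X=\SL_2$, the first being the image of the diagonal. Then $\CT$ is an isomorphism from the enlarged space $\CS^-_{L_X}(N,\psi\backslash G_X/N,\psi)$ of Kuznetsov test measures onto the space of push-forwards under $\xi$ of Schwartz measures on $X\times X$.
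\end{thm}

Let $\nu_0$ be the invariant measure of $X$, restricted to $X(\Fo)$ and normalized to have mass one, and let $\BL_X^\circ=\xi_*(\nu_0\otimes\nu_0)$. Let $f_{L_X}$ be the basic vector attached to $L_X$, recalled in Section \ref{ssec_ktf}. Put $\tau(X)=q^{-\dim X}\#X(\kappa)$ and $\zeta(s)=(1-q^{-s})^{-1}$.

\begin{thm}[{\cite[Theorem 1.3]{Li25}}]\label{thm_unit}
We have
\[
\CT(f_{L_X})=\tau(X)\zeta(2)\zeta(s_X)\,\BL_X^\circ .
\]
\end{thm}

Fix a Borel subgroup $B$ of $G$ and a split maximal torus $A\subset B$, both defined over $\Fo$. The dominant weight $\gamma$ in the table identifies the universal Cartan of $X$ with $\mathbb G_m$. The roots of the Levi subgroup $L(X)$ are those orthogonal to $\gamma$. The other positive roots add up to $2\rho\gamma$, so the modular characters $\delta_B$ of $B$ and $\delta_{(X)}$ of $B\cap L(X)$ satisfy
\begin{equation}\label{eq_delta}
\delta_B^{1/2}=|\gamma|^{\rho}\,\delta_{(X)}^{1/2}.
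\end{equation}
By the Satake isomorphism \cite{Sat63}, an element $h$ of the spherical Hecke algebra $\CH(G,K)$ gives a Weyl-invariant function $\widehat h$ on the unramified characters of $A$. In the same way we identify the spherical Hecke algebra of $G_X$ with $\BC[z+z^{-1}]$, where $z$ stands for $\mathrm{diag}(z,z^{-1})\in\SL_2(\BC)$ or $\mathrm{diag}(z,1)\in\PGL_2(\BC)$. The homomorphism $\lambda_X:\CH(G,K)\to\BC[z+z^{-1}]$ is defined by
\begin{equation}\label{eq_lambda}
\lambda_X(h)(q^{-s})=\widehat h\bigl(|\gamma|^s\delta_{(X)}^{1/2}\bigr).
\end{equation}
It does not change if $\delta_{(X)}$ is replaced by its inverse, because the longest Weyl element of $L(X)$ fixes $\gamma$.

We let $G$ act on $X$ on the left, and put $h\star\Phi(x)=\int_Gh(g)\Phi(gx)\ud g$. Through the invariant measure, $h$ also acts on measures, and we set $h\star\BL_X^\circ=\xi_*((h\star\nu_0)\otimes\nu_0)$.

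\begin{thm}[{\cite[Theorem 1.7]{Li25}}]\label{thm_hecke}
For every $h\in\CH(G,K)$,
\[
\CT\bigl(\lambda_X(h)\star f_{L_X}\bigr)=\tau(X)\zeta(2)\zeta(s_X)\;h\star\BL_X^\circ .
\]
\end{thm}

\begin{rmk}
In \cite{Li25} both theorems are written with $\CT^{-1}$. The two forms are equivalent, since every factor in \eqref{eq_T} is injective.
\end{rmk}

\subsection{The organization of the paper}
Section \ref{sec_pre} introduces the functions $W_m$ and a linear model of $X$. Section \ref{sec_gauss} contains the Gaussian integral and its comparison with $W_m$. Both theorems are deduced in Section \ref{sec_fl}.

\subsection{Notations}
\begin{itemize}
\item We write $X$, $G$, and so on also for the sets of $F$-points. Let $\varpi$ be a uniformizer and $\Fp=\varpi\Fo$. The norm $\|\cdot\|$ of a vector or a matrix is the largest absolute value of its entries.
\item Haar measures, including the additive measure of $F$, give mass one to the $\Fo$-points.
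\item For a measure $\mu$ on a vector space, $D_j\mu$ is its image under multiplication by $\varpi^j$.
\item For $u\in F$ put $(\bar u,u^*)=(u,u^{-1})$ if $|u|>1$, and $(\bar u,u^*)=(1,0)$ if $|u|\leq1$. Put $\langle u\rangle=|\bar u|=\max\{1,|u|\}$.
\item Put $\beta=\zeta(b)$ if $G_X=\PGL_2$, and $\beta=1$ if $G_X=\SL_2$. The orders of the finite classical groups give, in all four types,
\begin{equation}\label{eq_tau}
\tau(X)=\beta\,(1-q^{-d}).
\end{equation}
\end{itemize}

\section{Preliminaries}\label{sec_pre}

\subsection{Test measures for the Kuznetsov formula}\label{ssec_ktf}

When two formulae are separated by ``resp.'', the first is for $G_X=\PGL_2$ and the second is for $G_X=\SL_2$. Put
\[
\Bw=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\Bn(u)=\begin{pmatrix}1&u\\0&1\end{pmatrix},\qquad
\Ba(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\ \text{resp. }\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}.
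\]
The modular character at $\Ba(y)$ is $\delta(y)=|y|$, resp.\ $|y|^2$. A \emph{Whittaker function} is a function on $G_X$ with $W(\Bn(u)gk)=\psi(u)W(g)$ for $u\in F$ and $k\in G_X(\Fo)$. The Iwasawa decomposition gives
\begin{equation}\label{eq_iwasawa}
W\bigl(\Bw\Ba(1/y)\Bn(u)\bigr)=\psi(-yu^*)\,W\bigl(\Ba(y/\bar u^2)\bigr),\quad\text{resp.}\quad\psi(-y^2u^*)\,W\bigl(\Ba(y/\bar u)\bigr).
\end{equation}
For $c\in\{0,1\}$ define a measure on $F^\times$ by
\[
\CO_c(W)=\Bigl(\int_FW\bigl(\Bw\Ba(\xi)\Bn(u)\bigr)\psi(-cu)\ud u\Bigr)\,\delta(\xi)\frac{\ud\xi}{|\xi|}.
\]

For $k\in\mathbb Z$ let $\chi_k=(z^{k+1}-z^{-k-1})/(z-z^{-1})$, resp.\ $(z^{k+1}-z^{-k})/(z-1)$. For $k\geq0$ these are the irreducible characters of the dual group. Let $\Phi_1$ be the Whittaker function supported on $\Bn(F)G_X(\Fo)$ with $\Phi_1(1)=1$. For a function $R=\sum_{k\geq0}c_k\chi_k$ holomorphic near $|z|=1$, put $\Phi_R=\sum_kc_k\,\chi_k\star\Phi_1$, where Hecke operators act by right convolution. The Casselman--Shalika formula \cite{CS80} says that $\chi_k\star\Phi_1$ is supported on $\Bn(F)\Ba(\varpi^k)G_X(\Fo)$ and takes the value $\delta(\varpi^k)^{1/2}$ at $\Ba(\varpi^k)$. Hence the sum is locally finite,
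\[
\Phi_R(\Ba(\varpi^k))=c_k\,\delta(\varpi^k)^{1/2},\qquad\text{and}\qquad P\star\Phi_R=\Phi_{PR}\quad\text{for }P\in\BC[z+z^{-1}].
\]
With $r_i=q^{-s_i}$, the $L$-value is the function of $z$ given by
\[
L_X^{-1}=\prod_{i=1,2}(1-r_iz)(1-r_iz^{-1}),\quad\text{resp.}\quad(1-r_0)(1-r_0z)(1-r_0z^{-1}).
\]
By definition, $f_{L_X}=\zeta(2)\,\CO_1(\Phi_{L_X})$ and $P\star f_{L_X}=\zeta(2)\,\CO_1(P\star\Phi_{L_X})$.

For $m\geq0$ define the Whittaker function $W_m$ by
\begin{equation}\label{eq_W}
W_m(\Ba(y))=|y|^{s_2+1/2}\,\theta_m(y),\quad\text{resp.}\quad|y|^{d}\,1_{\Fp^m}(y),
\end{equation}
where $\theta_m=\sum_{j\geq m}q^{j(1-b)}1_{\Fp^j}$. Note that
\begin{equation}\label{eq_theta}
0\leq\theta_m(y)\leq1+\log_q\langle1/y\rangle,\qquad
\BF\theta_m(v)=\sum_{j\geq m}q^{-jb}1_{\Fp^{-j}}(v)=\zeta(b)\max\{q^m,|v|\}^{-b}.
\end{equation}
As $s_2\geq\frac12$ and $d\geq2$, the integrals $\CO_c(W_m)$ converge absolutely by \eqref{eq_iwasawa}.

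\begin{lem}\label{lem_W}
We have $W_0=\zeta(s_X)^{-1}\Phi_{L_X}$, and $W_m=P_m\star W_0$ for some $P_m\in\BC[z+z^{-1}]$.
\end{lem}

\begin{proof}
Comparing values at $\Ba(\varpi^k)$ shows that $W_m=\Phi_{R_m}$, where
\begin{align*}
R_m&=\sum_{i,j\geq0}r_1^{m+i}r_2^{j}\,\chi_{m+i+j}=r_1^m\bigl(\chi_m-(r_1+r_2)\chi_{m-1}+r_1r_2\chi_{m-2}\bigr)L_X,\\
\text{resp.}\quad R_m&=\sum_{i\geq0}r_0^{m+i}\chi_{m+i}=r_0^m(1-r_0)(\chi_m-r_0\chi_{m-1})L_X .
\end{align*}
The second equality in each line is obtained by summing geometric series. For $m=0$ the factor in front of $L_X$ is $1-r_1r_2$, resp.\ $1-r_0^2$, which is $\zeta(s_X)^{-1}$.
\end{proof}

\subsection{Linear models}\label{ssec_models}

We embed $X$ in a representation $V$ of $G$, which carries an invariant bilinear form $(\cdot,\cdot)$ and an invariant function $\ell$. We also choose points $x_m\in X$ with $\|x_m\|=q^m$ for $m\geq0$, and a $K$-invariant probability measure $\sigma$ on $V(\Fo)$. Let $Q(y)=y_1y_2+y_3y_4+\cdots$ be the split quadratic form in an even number of variables, and put
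\[
p_m=\begin{pmatrix}1&\varpi^{-m}\\0&0\end{pmatrix}.
\]

\smallskip\noindent\emph{Type $A_n$.}
Let $V=\Mat_d(F)$, $(x,y)=\tr(xy)$ and $\ell=\tr$. Then $X$ is the set of idempotents of rank one. Let $x_m$ be $p_m$ extended by zero. Let $\sigma$ be the image of the Haar measure of $\Fo^d\times\Fo^d$ under $(v,w)\mapsto v\,{}^tw$.

\smallskip\noindent\emph{Type $C_n$.}
Let $\omega$ be the symplectic form on $F^d$, with standard basis $e_i,f_i$. Let $V$ be the space of self-adjoint endomorphisms, $(x,y)=\frac12\tr(xy)$ and $\ell=\frac12\tr$. Then $X$ is the set of idempotents of rank two in $V$. Put $y_{v,w}=\omega(\cdot,w)v+\omega(v,\cdot)w\in V$, so that $(x,y_{v,w})=\omega(xv,w)$. Let $\sigma$ be the image of the Haar measure of $\Fo^d\times\Fo^d$ under $(v,w)\mapsto y_{v,w}$. Let $x_m=y_{e_1,\,f_1+\varpi^{-m}e_2}$. It acts by $p_m$ on $(e_1,-f_2)$, by ${}^tp_m$ on $(f_1,e_2)$, and by zero on the other basis vectors.

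\smallskip\noindent\emph{Type $B_n$.}
Let $V=\Mat_2(F)\oplus F^{2n-2}$, with the quadratic form $\Delta(y,w)=\det y-Q(w)$ and with $\ell(y,w)=\tr y$. The group $G=\SO(\ker\ell,\Delta)$ acts on $V$, fixing the identity matrix. Let $X=\{\Delta=0,\ \ell=1\}$. The map $x\mapsto2x-1$ identifies it with the quadric $\Delta=-1$ in $\ker\ell$. Put
\[
(x,y)=\ell(x)\ell(y)-\Delta(x+y)+\Delta(x)+\Delta(y).
\]
This form is $\tr(xy)$ on $\Mat_2(F)$, and the two summands of $V$ are orthogonal. Let $x_m=p_m$. Let $\sigma'$ be the Leray measure $|\mathrm dy/\mathrm d\Delta|$ on the non-zero integral points of the cone $\Delta=0$. It is finite by homogeneity. Let $\sigma$ be the probability measure proportional to $\sum_{j\geq0}q^{-j(n+1)}D_j\sigma'$.

\smallskip\noindent\emph{Type $D_n$.}
Let $V=F^{2n}$, $\ell=Q$, $(x,y)=Q(x+y)-Q(x)-Q(y)$ and $X=\{Q=1\}$. Let $x_m=(\varpi^{-m},\varpi^m,0,\dots,0)$, and let $\sigma$ be the Haar measure of $\Fo^{2n}$.

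\smallskip
By classical invariant theory, $(x,y)$ generates the invariants on $X\times X$. It equals $1$, resp.\ $2$, on the diagonal, and its other critical value is $0$, resp.\ $-2$. So it is the coordinate $\xi$ of Theorem \ref{thm_sak}. Finally, let $e\in V$ be a highest weight vector of weight $\gamma$ with $\|e\|=1$.

\begin{lem}\label{lem_orbits}
\begin{enumerate}
\item $X$ is the disjoint union of the orbits $Kx_m$, and $X(\Fo)=Kx_0$.
\item Let $y$ be in the support of $\sigma$. If $\ell(y)=1$, then $y\in X(\Fo)$. If $\ell(y)=0$, then $y\in F\cdot Ke$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) In type $A_n$, write $x=v\,{}^tw$ with $v$ primitive and $\|w\|=q^m$. If $m=0$, then $\Fo^d$ is the direct sum of the image and the kernel of $x$, so all such $x$ are conjugate. If $m>0$, a change of basis of $\Fo^d$ makes $v={}^t(1,0,\dots,0)$ and ${}^tw=(1,\varpi^{-m},0,\dots,0)$.

In type $C_n$, choose a basis $v,w$ of $\Fo^d\cap\operatorname{im}x$ with $\omega(v,w)=\varpi^m$, so that $x=\varpi^{-m}y_{v,w}$. If $m=0$, it extends to a symplectic basis of $\Fo^d$, so all such $x$ are conjugate. If $m>0$, choose $f\in\Fo^d$ with $\omega(v,f)=1$ and $\omega(w,f)=0$. Then $v$, $f$, $w-\varpi^mf$ are the vectors $e_1,f_1,e_2$ of a symplectic basis of $\Fo^d$, in which $x=x_m$.

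In types $B_n$ and $D_n$, regard $X$ as a quadric. By Witt's theorem over $\Fo$ \cite[\S4]{Kne02}, the orthogonal group of a unimodular lattice is transitive on the primitive vectors of a given length. Apply this to the vectors $\varpi^mx$ with $\|x\|=q^m$. The lattice has rank at least $3$, so it contains a vector of unit length orthogonal to $x$. The reflection in this vector corrects the determinant if necessary.

(2) The first claim is clear. Suppose that $\ell(y)=0$ and $y\neq0$. Then $y$ is a nilpotent matrix of rank one, or $y_{v,w}$ with $v,w$ spanning an isotropic plane, or an isotropic vector. In each case $y\in F\cdot Ge$, and $G=KB$.
\end{proof}

\section{Transfer operators from Gaussian integrals}\label{sec_gauss}

For $m\geq0$ and $u,t\in F$ put
\[
E_m(u,t)=
\begin{cases}
\langle u\rangle^{2b-d}\max\{1,\ q^m|t|,\ |u(u-t)|\}^{-b} & \text{if } G_X=\PGL_2,\\
\langle u\rangle^{-d}\,\psi(-t^2u^*)\,1_{\Fp^m}(t/\bar u) & \text{if } G_X=\SL_2.
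\end{cases}
\]
For fixed $t$ and large $u$ we have $|E_m(u,t)|=|u|^{-d}$, so $E_m$ is integrable in $u$. The next two lemmas find this function on the two sides of the comparison.

\begin{lem}\label{lem_gauss}
We have $\displaystyle\int_V\psi\bigl(u\ell(y)-t(x_m,y)\bigr)\ud\sigma(y)=E_m(u,t)$.
\end{lem}

\begin{proof}
In type $D_n$, integration over $y_1$ and then over $y_2$ gives
\begin{equation}\label{eq_plane}
\int_{\Fo^2}\psi(uy_1y_2-v_1y_2-v_2y_1)\ud y=\langle u\rangle^{-1}\psi(-v_1v_2u^*)\,1_{\Fo}(v_1/\bar u)\,1_{\Fo}(v_2/\bar u).
\end{equation}
Take the product over the $n$ hyperbolic planes, with $v=tx_m$.

In the other types $\ell(y)=(1,y)$, so the integrand is $\psi((M,y))$ with $M=u-tx_m$. For a square matrix $M$ with elementary divisors $a_i$, put $\langle M\rangle=\prod_i\langle a_i\rangle$. In size two this is $\max\{1,\|M\|,|\det M|\}$. Since $|u|\leq\max\{1,|t|,|u(u-t)|\}$, we get
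\[
\langle u-tp_m\rangle=\max\{1,\ q^m|t|,\ |u(u-t)|\}.
\]
In types $A_n$ and $C_n$, integration over $w$ leaves the volume of $\{v\in\Fo^d: Mv\in\Fo^d\}$, which is $\langle M\rangle^{-1}$. Now $M$ consists of $b$ blocks equal to $u-tp_m$ or its transpose, and of $d-2b$ diagonal entries $u$. This gives the claim.

In type $B_n$ we have $d=2b=2n$, and we must show that $\int\psi((M,y))\ud\sigma(y)=\langle M\rangle^{-n}$ for $M\in\Mat_2(F)$. Left and right multiplication by $\SL_2(\Fo)$ on $\Mat_2(F)$ preserves $\Delta$ and $V(\Fo)$, hence $\sigma$. So we may take $M$ diagonal. By \eqref{eq_theta}, it then suffices to show that the image of $\sigma$ under the diagonal entries $(y_{11},y_{22})$ has density proportional to $\theta_0(y_{11})\theta_0(y_{22})$.

By \eqref{eq_plane}, the image under $Q$ of the Haar measure of $\Fo^{2n}$ has Fourier transform $\langle\cdot\rangle^{-n}$, so its density is proportional to $\theta_0$. The equation $\Delta=0$ says that $y_{11}y_{22}$ is the value of the split form in the other $2n$ coordinates. Hence the image of $\sigma'$ has density proportional to $\theta_0(y_{11}y_{22})$ on $\Fo^2$. Put $r=q^{1-n}$. If $y_{11},y_{22}$ have valuations $k,l\geq0$, the density of the image of $\sigma$ is therefore proportional to
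\[
\sum_{j=0}^{\min\{k,l\}}r^j(1+r+\dots+r^{k+l-2j})=(1+\dots+r^k)(1+\dots+r^l)=\theta_0(y_{11})\theta_0(y_{22}).\qedhere
\]
\end{proof}

\begin{lem}\label{lem_kuz}
For $c\in\{0,1\}$, the distribution $\CT\CO_c(W_m)$ is defined, and it is the image under $\BF$ of the function $t\mapsto\beta\int_FE_m(u,t)\psi(-cu)\ud u$.
\end{lem}

\begin{proof}
This function of $t$ is locally bounded. Put $\phi_u(\xi)=W_m(\Bw\Ba(\xi)\Bn(u))\,\delta(\xi)/|\xi|$, so that $\CO_c(W_m)$ has density $\int\phi_u\,\psi(-cu)\ud u$. If $G_X=\SL_2$, then \eqref{eq_iwasawa} and \eqref{eq_W} give $J_{s_0}\phi_u(t)=E_m(u,t)$, and we are done.

Let $G_X=\PGL_2$ and $\eta_u=J_{s_2+1/2}\phi_u$. Since $2s_2+1=d-2b+2$, formulae \eqref{eq_iwasawa}, \eqref{eq_W} and \eqref{eq_theta} give in turn
\begin{align*}
\eta_u(y)&=\langle u\rangle^{2b-d-2}\,\psi(-yu^*)\,\theta_m(y/\bar u^2),\\
\BF\eta_u(v)&=\zeta(b)\langle u\rangle^{2b-d}\max\{q^m,\ \langle u\rangle^2|v-u^*|\}^{-b},\\
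J_b\BF\eta_u(t)&=\zeta(b)\langle u\rangle^{2b-d}\max\{q^m|t|,\ \langle u\rangle^2|1-tu^*|\}^{-b}.
\end{align*}
If $|u|\leq1$, the last maximum is $\max\{q^m|t|,1\}$, which is at least $|u(u-t)|$. If $|u|>1$, it is $\max\{q^m|t|,|u(u-t)|\}$, which is at least $1$. In both cases $J_b\BF\eta_u(t)=\beta E_m(u,t)$.

It remains to exchange the inner $\BF$ with the integral over $u$. As $d\geq2b\geq2$, we have
\[
|\eta_u(y)|\leq\langle u\rangle^{-2}\bigl(1+\log_q\langle\bar u^2/y\rangle\bigr),\qquad
|\BF\eta_u(v)|\leq\zeta(b)\,\langle\bar u^2(v-u^*)\rangle^{-1}.
\]
On a fixed ball both functions have $L^1$-norm $O\bigl(\langle u\rangle^{-2}(1+\log_q\langle u\rangle)\bigr)$, which is integrable in $u$. So both integrals over $u$ are locally integrable functions, and Fubini's theorem applies after pairing with a test function.
\end{proof}

For a measure $\mu$ on $V$ and $x\in V$, let $\mu^x$ be the image of $\mu$ under $y\mapsto(x,y)$.

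\begin{prp}\label{prp_main}
There are $K$-invariant finite positive measures $\sigma_0,\sigma_1$ on $V(\Fo)$ such that
\begin{equation}\label{eq_main}
\CT\CO_c(W_m)=\beta\,\sigma_c^{x_m}\qquad(m\geq0,\ c=0,1).
\end{equation}
Moreover $\sigma_1=(1-q^{-d})\nu_0$, while $\sigma_0$ is supported on $F\cdot Ke$ and is not concentrated at $0$.
\end{prp}

\begin{proof}
Consider the $K$-invariant positive measures $\sigma_{c,k}=q^k1_{c+\Fp^k}(\ell(y))\,\sigma$. Since $q^k1_{c+\Fp^k}(\ell)=\int_{\Fp^{-k}}\psi(u(\ell-c))\ud u$, Lemma \ref{lem_gauss} gives
\[
\int_V\psi(-t(x_m,y))\ud\sigma_{c,k}(y)=\int_{\Fp^{-k}}E_m(u,t)\psi(-cu)\ud u .
\]
Taking $t=0$ shows that the masses are bounded as $k\to\infty$. As $V(\Fo)$ is compact, a subsequence converges weakly. Its limit $\sigma_c$ is $K$-invariant, is supported on $\operatorname{supp}\sigma\cap\{\ell=c\}$, and satisfies
\begin{equation}\label{eq_limit}
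\int_V\psi(-t(x_m,y))\ud\sigma_c(y)=\int_FE_m(u,t)\psi(-cu)\ud u .
\end{equation}
Lemma \ref{lem_kuz} and Fourier inversion give \eqref{eq_main}.

By Lemma \ref{lem_orbits}, $\sigma_1$ is a multiple of $\nu_0$ and $\sigma_0$ is supported on $F\cdot Ke$. The mass of $\sigma_c$ is $\int\langle u\rangle^{-d}\psi(-cu)\ud u$, which is $1-q^{-d}$ for $c=1$ and is positive for $c=0$. Finally take $c=0$ and $t=1$ in \eqref{eq_limit}. As $m\to\infty$, $|E_m(u,1)|$ decreases to $0$, so the right side tends to $0$. Thus $\sigma_0$ is not concentrated at $0$.
\end{proof}

\section{Fundamental lemma of types $A_n$, $B_n$, $C_n$ and $D_n$}\label{sec_fl}

\subsection{Matching of unit elements}

Here we use $c=1$. Let $\nu_m$ be the $K$-invariant probability measure on $Kx_m$. By $K$-invariance, $\xi_*(\nu_m\otimes\nu_0)=\nu_0^{x_m}$. So Proposition \ref{prp_main} and \eqref{eq_tau} give
\begin{equation}\label{eq_match}
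\CT\CO_1(W_m)=\tau(X)\,\xi_*(\nu_m\otimes\nu_0)\qquad(m\geq0).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_unit}]
By Lemma \ref{lem_W}, $f_{L_X}=\zeta(2)\zeta(s_X)\CO_1(W_0)$. Apply \eqref{eq_match} with $m=0$.
\end{proof}

\subsection{Matching of Hecke elements}

Here we use $c=0$. For real $s>0$ and $x\in X$ put
\[
\Omega_s(x)=\int_K|(x,ke)|^s\ud k .
\]
The function $(\cdot,e)$ is non-zero on $X$, and $X(\Fo)$ is Zariski dense. Hence $\Omega_s(x_0)>0$.

\begin{lem}\label{lem_spherical}
Let $s>0$, and let $P_m$ be as in Lemma \ref{lem_W}.
\begin{enumerate}
\item For $h\in\CH(G,K)$ we have $\int_X\Omega_s\ud(h\star\nu_0)=\lambda_X(h)(q^{-s-\rho})\,\Omega_s(x_0)$.
\item For $m\geq0$ we have $\Omega_s(x_m)=P_m(q^{-s-\rho})\,\Omega_s(x_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Since $h\star\nu_0$ is $K$-invariant, the left side equals
\[
\int_X|(x,e)|^s\ud(h\star\nu_0)(x)=\int_Gh(g)\int_X|(x,ge)|^s\ud\nu_0(x)\ud g .
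\]
Use the Iwasawa decomposition $g=kan$, with $\mathrm dg=\delta_B(a)\ud k\ud a\ud n$. The inner integral is $|\gamma(a)|^s\Omega_s(x_0)$. By the definition of the Satake transform, the whole integral is $\widehat h(|\gamma|^s\delta_B^{1/2})\,\Omega_s(x_0)$. Now apply \eqref{eq_delta} and \eqref{eq_lambda}.

(2) Write $P_m=\sum_j\alpha_jz^j$, with $\alpha_j=\alpha_{-j}$. Put $I_W(\xi)=\int_FW(\Bw\Ba(\xi)\Bn(u))\ud u$. Writing the convolution $W_m=P_m\star W_0$ in Iwasawa coordinates, the definition of the Satake transform gives
\[
I_{W_m}(\xi)=\sum_j\alpha_j\,\delta(\varpi^j)^{1/2}\,I_{W_0}(\varpi^j\xi).
\]
Multiply by $\delta(\xi)\ud\xi/|\xi|$ and replace $j$ by $-j$. This yields
\[
\CO_0(W_m)=\sum_j\alpha_j\,\delta(\varpi^j)^{1/2}\,D_j\CO_0(W_0).
\]
On densities we have $\BF J_aD_j=q^{j(1-a)}D_j\BF J_a$ for every $a$. So \eqref{eq_T} gives $\delta(\varpi^j)^{1/2}\,\CT D_j=q^{-j\rho}D_j\CT$. Applying $\CT$ and using \eqref{eq_main}, we obtain
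\begin{equation}\label{eq_dilate}
\sigma_0^{x_m}=\sum_j\alpha_j\,q^{-j\rho}\,D_j\sigma_0^{x_0}.
\end{equation}
Since $\sigma_0$ is $K$-invariant, supported on $F\cdot Ke$ and not concentrated at $0$,
\[
\int_F|\xi|^s\ud\sigma_0^x(\xi)=C_s\,\Omega_s(x),\qquad\text{where}\quad C_s=\int_V\|y\|^s\ud\sigma_0(y)>0 .
\]
Integrate $|\xi|^s$ against \eqref{eq_dilate} and divide by $C_s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_hecke}]
By Lemma \ref{lem_orbits}, $h\star\nu_0$ is a finite sum $\sum_mc_m\nu_m$. By the two parts of Lemma \ref{lem_spherical},
\[
\lambda_X(h)(q^{-s-\rho})=\sum_mc_m\frac{\Omega_s(x_m)}{\Omega_s(x_0)}=\sum_mc_mP_m(q^{-s-\rho})
\]
for all $s>0$. Hence $\lambda_X(h)=\sum_mc_mP_m$, and $\lambda_X(h)\star W_0=\sum_mc_mW_m$. By Lemma \ref{lem_W} and \eqref{eq_match},
\[
\CT\bigl(\lambda_X(h)\star f_{L_X}\bigr)=\zeta(2)\zeta(s_X)\sum_mc_m\,\CT\CO_1(W_m)=\tau(X)\zeta(2)\zeta(s_X)\;h\star\BL_X^\circ .\qedhere
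\]
\end{proof}

\begin{rmk}
Lemma \ref{lem_spherical}(2), with the polynomials found in the proof of Lemma \ref{lem_W}, is an explicit formula for the spherical functions of $X$. Formulae of this kind are known in much greater generality by the Casselman--Shalika method \cite{Sak13b}.
\end{rmk}

\end{document}
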